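\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator\End{End}
\DeclareMathOperator\length{length}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{defn*}{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The total rank bound in residue characteristic two]
{The optimal total rank bound in residue characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to an exponentially small relative error, the least rank of a
differential module with a free flag and non-zero homology of finite length over
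a local ring $R$ of residue characteristic $2$. It is $2^{\dim R/2R}$. Over a
regular local ring of mixed characteristic this is half the value conjectured by
Avramov, Buchweitz and Iyengar. The examples that attain the bound are built from
the divided square of a symplectic form. The same method gives bounded free
complexes whose rank is asymptotically three quarters of the conjectured value.
\end{abstract}

\maketitle

\section*{Introduction}

Over a Noetherian local ring of dimension $d$, the Koszul complex on a system of
parameters has homology of finite length and total rank $2^d$. Several
conjectures assert that nothing smaller exists: those of Buchsbaum--Eisenbud
\cite{BE} and Horrocks \cite{Hartshorne} for free resolutions, and those of
Carlsson \cite{Carlsson} and Halperin \cite{Halperin} for the complexes that
arise from free group actions. Avramov, Buchweitz and Iyengar
\cite[Conjecture~5.3]{ABI} gave the bound $2^d$ a common algebraic formulation in
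terms of differential modules. It is known as the generalized total rank
conjecture.

\medskip

For resolutions, the bound was established over large classes of rings by Walker
\cite{Walker} and by VandeBogert and Walker \cite{VW}. The generalized conjecture
depends on the characteristic. Iyengar and Walker \cite{IW} disproved it over
regular local rings of dimension $d\ge 8$ whose residue characteristic is not
$2$, and VandeBogert \cite{V} recently proved it over regular rings of
characteristic $2$. These two results leave out the regular rings of mixed
characteristic $(0,2)$, such as $\bZ_2[[x_1,\dots,x_{d-1}]]$. For that ring,
reduction modulo $2$ and VandeBogert's theorem give the lower bound $2^{d-1}$.

\medskip

We show here that the factor lost in this reduction cannot be recovered, not even
in part. The precise statements use the following notions.

\begin{defn*}
Let $R$ be a commutative Noetherian local ring. A \emph{differential module} is
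an $R$-module $P$ with an endomorphism $D$ such that $D^2=0$. Its homology is
$H(P)=\ker D/\operatorname{im}D$. It has a \emph{free flag} if $P$ has a finite
basis in which $D$ is strictly triangular. We call $P$ \emph{punctual} if $H(P)$
is non-zero and of finite length. We write
\begin{enumerate}
\item $\rho(R)$ for the least rank of a punctual differential module with a free
flag, and
\item $\rho_{\mathrm{cx}}(R)$ for the least total rank of a punctual bounded
complex of finite free modules.
\end{enumerate}
\end{defn*}

Forgetting the grading of a complex gives
$\rho(R)\le\rho_{\mathrm{cx}}(R)\le 2^{\dim R}$, and the conjecture predicts
equality throughout. Our main result identifies the correct exponent.

\medskip

{\bf Theorem A} [Theorems~\ref{flag theorem} and~\ref{lower bound}].
{\em Let $R$ be a Noetherian local ring of residue characteristic $2$, and put
$c=\dim R/2R$. Then
\[
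 2^c\;\le\;\rho(R)\;\le\;2^c+4\cdot 1.85^{\,c}.
\]
If $c\ge 8$, then $\rho(R)\le\frac{63}{64}\,2^{c+1}$.}

\medskip

If $R$ is regular of dimension $d$ and of mixed characteristic $(0,2)$, ramified
or not, then $c=d-1$. Hence $\rho(R)/2^{d}$ tends to $\frac12$ as $d\to\infty$,
uniformly in $R$, and the conjecture fails over $R$ once $d\ge 9$. The examples
behind Theorem~A are $\bZ/2$-graded. At some cost in rank, the construction can
be made $\bZ$-graded.

\medskip

{\bf Theorem B} [Theorem~\ref{complex theorem} and
Corollary~\ref{complex corollary}].
{\em Let $R$ be a Noetherian local ring of dimension $d$ and residue
characteristic $2$, with $\dim R/2R=d-1$. Then
$\rho_{\mathrm{cx}}(R)\le(\frac34+o(1))\,2^d$ as $d\to\infty$, uniformly in $R$.
If $d\ge 15$, then $\rho_{\mathrm{cx}}(R)<2^d$.}

\medskip

Together with \cite{IW} and \cite{V}, this shows that a regular local ring of
dimension at least $15$ satisfies the generalized total rank conjecture, in
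either form, if and only if it has characteristic $2$. For complexes we do not
determine the optimal constant: our results only place it between $\frac12$ and
$\frac34$.

\medskip

Section~\ref{differential modules} contains two elementary lemmas. The second of
them gives a condition under which unit entries can be cancelled from a
differential without destroying a flag.

\medskip

In section~\ref{divided square} we study a symplectic form $\omega$ in an
exterior algebra. The idea of lowering the rank of a Koszul complex by taking the
cone of $\omega$ is due to Iyengar and Walker \cite{IW}. On its own it gains
nothing in residue characteristic $2$, where $\omega^2$ vanishes. Over the
integers, however, $\omega^2=2\gamma$, where $\gamma$ is the divided square of
$\omega$. Thus $\gamma$ is a $2$-torsion self-map of the cone of $\omega$, and we
show that modulo $2$ it nevertheless acts almost freely.

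\medskip

Sections~\ref{flags} and~\ref{complexes} turn this into examples. As $\gamma$
acts almost freely, forming its cone hardly increases the rank. As $\gamma$ is
torsion, that cone carries a second differential which is exact wherever $2$ is
invertible. Adding the two differentials cuts the support by one more equation
at no further cost.

\medskip

The lower bound is proved in section~\ref{lower}. We use VandeBogert's Tate
construction on the tensor square and his estimate for the length of its
homology. The ring $R/2R$ may be singular even when $R$ is regular, so we replace
his appeal to the flatness of Frobenius by an iteration.

\section{Differential modules and cancellation}\label{differential modules}

This section shows that punctuality can be tested on fibres, and that certain
differential modules can be made minimal while keeping a flag. Throughout the
paper $(R,\fm,k)$ is a commutative Noetherian local ring, and $\kappa(\fp)$ is
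the residue field of a prime $\fp$. A differential module $(P,D)$ is
\emph{acyclic} if $H(P)=0$, and \emph{contractible} if $Dg+gD=1$ for some
endomorphism $g$. The first lemma is standard; compare \cite[\S2]{ABI}.

\begin{lem}\label{acyclic}
For a differential $R$-module $P$ with a free flag, the following are equivalent:
\begin{enumerate}
\item $P$ is acyclic;
\item $P$ is contractible;
\item $P\otimes k$ is acyclic.
\end{enumerate}
The implication $(3)\Rightarrow(2)$ holds for every finite free differential
module.
\end{lem}

\begin{proof}
Clearly (2) implies (1) and (3). Assume (3) and lift a contraction of
$P\otimes k$ to an endomorphism $g$ of $P$. Then $a=Dg+gD$ is invertible and
commutes with $D$, so $a^{-1}g$ is a contraction.

Assume (1), and choose a basis $e_1,e_2,\dots$ such that $De_j$ lies in the span
of $e_1,\dots,e_{j-1}$. Suppose that $g$ has been defined on this span and
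satisfies $Dg+gD=1$ there. Then $e_j-gDe_j$ is a cycle, and we define $g(e_j)$ to
be an element whose boundary it is.
\end{proof}

Applying the lemma to the localisations of $P$ gives the following.

\begin{cor}\label{fibres}
A differential module $P$ with a free flag is punctual if and only if
$P\otimes\kappa(\fp)$ is acyclic for every prime $\fp\ne\fm$ and $P\otimes k$ is
not acyclic. In that case $P/IP$ is punctual over $R/I$ for every ideal
$I\subseteq\fm$. \qed
\end{cor}

\begin{defn}
A differential module $(P,D)$ is \emph{almost graded} if $P$ is a finite free
$\bZ$-graded module and $D=D'+D''$, where $D'$ is homogeneous of degree $-1$ and
$D''$ is a sum of homogeneous maps of degree at most $-2$ with image in $\fm P$.
\end{defn}

Ordering a homogeneous basis by degree shows that an almost graded module has a
free flag. Bounded complexes of finite free modules are the case $D''=0$.

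\begin{lem}\label{cancellation}
If $P$ is almost graded, then there is an almost graded differential module $Q$
of rank $\dim_kH(P\otimes k)$ with $H(Q)\cong H(P)$. If $P$ is a complex, then
$Q$ can be taken to be a complex.
\end{lem}

\begin{proof}
Fix a homogeneous basis and write $De=\sum_aD_{ae}\,a$. If every $D_{ae}$ lies in
$\fm$, take $Q=P$. Otherwise some entry $D_{b'b}$ is a unit, which forces
$|b'|=|b|-1$. The submodule $Rb\oplus R\,Db$ is contractible, and the quotient
$\bar P$ is free on the basis elements other than $b$ and $b'$. Therefore
$H(\bar P)\cong H(P)$ and $H(\bar P\otimes k)\cong H(P\otimes k)$.

The entries of the differential of $\bar P$ are
\[
 D_{ae}-D_{ab}\,D_{b'b}^{-1}\,D_{b'e}.
\]
If the second term is non-zero, then $|a|\le|b|-1=|b'|\le|e|-1$. It lies in $\fm$
unless both inequalities are equalities, and when $P$ is a complex they always
are. So $\bar P$ is almost graded, and is a complex if $P$ is one. We conclude by
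induction on the rank.
\end{proof}

\begin{rem}
Cancelling units need not preserve the existence of a flag for a general
differential module. The condition $D''(P)\subseteq\fm P$ is what prevents this
here, and it is the reason for the extra factor $2$ in \eqref{flag differential}
below.
\end{rem}

\section{The divided square of a symplectic form}\label{divided square}

Here we introduce the elements $\omega$ and $\gamma$ and describe how they act on
the exterior algebra in characteristic $2$. Both of our rank computations will be
read off from this description.

\medskip

In the exterior algebra on $\theta_1,\dots,\theta_{2m}$ over any commutative
ring, the elements $z_i=\theta_{2i-1}\theta_{2i}$ are central and have square
zero. Put
\begin{equation}\label{relation}
 \omega=\sum_{i}z_i,\qquad\gamma=\sum_{i<j}z_iz_j,
 \qquad\text{so that}\qquad\omega^2=2\gamma.
\end{equation}

Now let $k$ be a field of characteristic $2$, and let $\Lambda_m$ be this
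exterior algebra over $k$. It is commutative, and every element of its maximal
ideal has square zero. It is therefore a module over
\[
 B=k[u,v]/(u^2,v^2),
\]
with $u$ acting as $\omega$ and $v$ acting as $\gamma$. Define numbers $b_m$ and
$f_m$ by
\begin{equation}\label{numbers}
 b_m=\frac{(2+\sqrt2)^{m+1}+(2-\sqrt2)^{m+1}}{2},
 \qquad 4f_m=4^m-b_m+2^m.
\end{equation}
We have $b_m\le2(2+\sqrt2)^m$, so $4f_m/4^m$ tends to $1$. The first values are
as follows.
\[
\begin{array}{c|rrrrrrr}
 m&0&1&2&3&4&5&6\\ \hline
 b_m&2&6&20&68&232&792&2704\\
 f_m&0&0&0&1&10&66&364
\end{array}
\]

The next lemma says that $\Lambda_m$ is almost free over $B$. Its proof is a
direct calculation, given in appendix~\ref{appendix}.

\begin{lem}\label{decomposition}
There is an isomorphism of $B$-modules
\[
 \Lambda_m\cong B^{f_m}\oplus k^{2^m}\oplus N,
\]
where $N$ satisfies $\ker(u|_N)=uN$ and $vN\subseteq uN$.
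\end{lem}

For a $B$-module $M$, let $K(M)$ be the homology of $M\otimes\Lambda(s)$ with
respect to $u\partial_s$. Here $\Lambda(s)$ is the exterior algebra on one
generator and $\partial_s$ is the derivative with respect to it. Explicitly,
\[
 K(M)=M/uM\;\oplus\;\ker(u|_M)\,s.
\]
Multiplication by $v$ and by $us$ induces commuting operators $v$ and $\sigma$ of
square zero on $K(M)$.

\begin{lem}\label{three cases}
For the summands in Lemma~\ref{decomposition} we have:
\begin{enumerate}
\item $K(B)$ is free of rank one over $k[\sigma,v]/(\sigma^2,v^2)$.
\item $K(k)=k^2$, with $\sigma=v=0$.
\item $K(N)$ is free over $k[\sigma]/(\sigma^2)$ and has dimension $\dim N$, and
$v=0$ on it.
\end{enumerate}
\end{lem}

\begin{proof}
If $\ker(u|_M)=uM$, then $\sigma$ maps the first summand of $K(M)$ isomorphically
onto the second. This applies to $B$ and to $N$. We have $B/uB=k[v]/(v^2)$, while
$v$ annihilates $N/uN$. This gives (1) and (3), and (2) is immediate.
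\end{proof}

\section{Differential modules of almost minimal rank}\label{flags}

We now construct the examples that give the upper bound in Theorem~A. In this
section and the next, $R$ has residue characteristic $2$, we put $c=\dim R/2R$,
and $x_1,\dots,x_c\in\fm$ are elements such that $(2,x_1,\dots,x_c)$ is
$\fm$-primary.

\medskip

Let $E$ be the exterior algebra over $R$ on $\theta_1,\dots,\theta_c,s,t$, with
the odd derivations $\partial_s$ and $\partial_t$. Elements of $E$ act on $E$ by
left multiplication. We put
\[
 \xi=x_1\theta_1+\dots+x_c\theta_c,
\]
and for a chosen $m\le c/2$ we define $\omega,\gamma\in E$ by \eqref{relation}.

Let $p$ and $q$ be even elements of $E$ that do not involve $s$ or $t$. Then
$\delta=p\,\partial_s+q\,\partial_t$ is an odd derivation with $\delta^2=0$. For
every odd element $\alpha$ we have $\alpha^2=0$, and hence the operator
identities
\begin{equation}\label{square}
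 \delta\alpha+\alpha\delta=\delta(\alpha),\qquad(\delta+\alpha)^2=\delta(\alpha).
\end{equation}
This is the familiar computation behind Koszul matrix factorizations
\cite{BEH}.

\begin{lem}\label{Koszul acyclic}
For $\delta$ as above, $(E,\delta+\xi)\otimes\kappa(\fp)$ is acyclic whenever
some $x_i$ lies outside $\fp$.
\end{lem}

\begin{proof}
Filter by the degree in $s$ and $t$. The operator $\delta$ lowers this degree. On
each subquotient the differential is multiplication by the non-zero linear form
$\xi$, which is exact.
\end{proof}

We shall also use the following consequence of the homology exact sequence. Over
a field, the homology of the cone of a self-map $\varphi$ of a
finite-dimensional differential module has dimension $2\dim\ker H(\varphi)$.

\begin{thm}\label{flag theorem}
For every $m\le c/2$ there is a punctual differential $R$-module with a free flag
whose rank is
\[
 2^{c-2m}\,(4^m+b_m+2^m).
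\]
In particular $\rho(R)\le2^c+4\cdot1.85^{\,c}$, and
$\rho(R)\le\frac{63}{64}\,2^{c+1}$ if $c\ge8$.
\end{thm}

\begin{proof}
Take $\delta=\omega\partial_s+\gamma\partial_t$, and let $P$ be $E$ with the
operator
\begin{equation}\label{flag differential}
 D=\delta+\xi+2\,(2t-\omega s).
\end{equation}
By \eqref{square} and \eqref{relation} we have $D^2=2(2\gamma-\omega^2)=0$. Grade
$E$ by
\[
 |\theta_i|=-1,\qquad|s|=-1,\qquad|t|=-3.
\]
Then $\delta+\xi$ has degree $-1$, and the last term of $D$ has degree $-3$ and
image in $\fm E$. So $P$ is almost graded.

Let $\fp\ne\fm$ be a prime. The identity $D\partial_t+\partial_tD=4$ shows that
$P\otimes\kappa(\fp)$ is acyclic if $2\notin\fp$. If $2\in\fp$, then some $x_i$
lies outside $\fp$ and $D$ reduces to $\delta+\xi$, so $P\otimes\kappa(\fp)$ is
acyclic by Lemma~\ref{Koszul acyclic}.

It remains to compute the closed fibre. It is a direct sum of $2^{c-2m}$ copies
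of
\[
 \big(\Lambda_m\otimes\Lambda(s,t),\ u\partial_s+v\partial_t\big),
\]
which is the cone of $v$ on $(\Lambda_m\otimes\Lambda(s),u\partial_s)$. The
homology of this cone has dimension $2\dim\ker(v|_{K(\Lambda_m)})$. By
Lemma~\ref{three cases}, a summand $B$ of $\Lambda_m$ contributes $4$, a summand
$k$ contributes $4$, and $N$ contributes $2\dim N$. By Lemma~\ref{decomposition}
and \eqref{numbers} the total is
\[
 4f_m+4\cdot2^m+2\,(4^m-4f_m-2^m)=4^m+b_m+2^m.
\]
This is non-zero, so $P$ is punctual by Corollary~\ref{fibres}.
Lemma~\ref{cancellation} now provides the required module.

For $m=\lfloor c/2\rfloor$ the rank exceeds $2^c$ by at most
$3\cdot2^{c-2m}(2+\sqrt2)^m$. Since $2+\sqrt2<1.85^2$, this is at most
$4\cdot1.85^{\,c}$. For $m=4$ the rank is
$504\cdot2^{c-8}=\frac{63}{64}\,2^{c+1}$.
\end{proof}

\begin{ex}
The ring $\bZ_2[[x_1,\dots,x_8]]$ has dimension $9$ and carries a punctual
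differential module with a free flag of rank $504<512$.
\end{ex}

\begin{rem}
The relation $\omega^2=2\gamma$ is the only place where arithmetic enters. Over a
regular ring of characteristic $2$ one would need $\omega^2=y\gamma$ for a
parameter $y$. There $\omega^2=0$, so the construction has no counterpart, as
\cite{V} requires.
\end{rem}

\section{Bounded free complexes}\label{complexes}

The differential \eqref{flag differential} has components of degrees $-1$ and
$-3$. In this section we rearrange its terms, and bring in a second symplectic
form, so as to obtain a homogeneous differential. This proves Theorem~B.

\begin{thm}\label{complex theorem}
If $2m+2l\le c$, then there is a punctual bounded complex of finite free
$R$-modules whose total rank is $2^{c-2m-2l}\,r_{m,l}$, where
\[
 r_{m,l}=2\cdot4^{m+l}+6\cdot2^{m+l}-(2f_m-2^{m+2})(4^l-2^l).
\]
\end{thm}

\begin{proof}
Keep $\omega$ and $\gamma$ as before, and put
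$\omega'=\sum_{i=m+1}^{m+l}\theta_{2i-1}\theta_{2i}$. This time grade $E$ by
\[
 |\theta_i|=-1,\qquad|s|=-1,\qquad|t|=1,
\]
and take $\delta=\omega\partial_s+2\partial_t$. Then $D=\delta+\xi$ has degree
$-1$ and square zero, so $L=(E,D)$ is a complex. We have $Dt+tD=2$. Together with
Lemma~\ref{Koszul acyclic}, this shows that $L\otimes\kappa(\fp)$ is acyclic for
all $\fp\ne\fm$.

Consider the operator
\[
 \Phi=(\gamma t-\omega s)+\omega'\partial_t,
\]
which is homogeneous of degree $-3$. Since
$\delta(\gamma t-\omega s)=2\gamma-\omega^2=0$, the first summand anticommutes
with $D$ by \eqref{square}. The second does as well. Hence
\[
 F=L\oplus L,\qquad(a,b)\longmapsto(Da,\ \Phi a+Db),
\]
is a complex, once the degrees in the second copy of $L$ are raised by $2$. Its
fibres at primes $\fp\ne\fm$ are acyclic. By Corollary~\ref{fibres} and
Lemma~\ref{cancellation}, it is enough to show that $H(F\otimes k)$ is non-zero
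of dimension $2^{c-2m-2l}r_{m,l}$.

The variables $\theta_i$ with $i>2m+2l$ account for the factor $2^{c-2m-2l}$, and
we ignore them from now on. Write $w$ for the action of $\omega'$ on the exterior
algebra $\Lambda_l$ in its $2l$ variables, and put $W=k[w]/(w^2)$. By
Lemma~\ref{decomposition},
\[
 \Lambda_l\cong k^{2^l}\oplus W^{(4^l-2^l)/2}
\]
as a $W$-module. We have
$H(L\otimes k)=K(\Lambda_m)\otimes\Lambda_l\otimes\Lambda(t)$, and with respect
to the basis $1,t$ the map induced by $\Phi$ is
\[
 \bar\Phi=\begin{pmatrix}\sigma&w\\ v&\sigma\end{pmatrix}.
\]
The number we want is $2\dim\ker\bar\Phi$. It is additive in the summands
$M\otimes M'$ of $\Lambda_m\otimes\Lambda_l$, and we claim that its values are
as follows.
\[
\begin{array}{c|ccc}
 &M=B&M=k&M=N\\ \hline
 M'=k&8&8&2\dim N\\
 M'=W&12&12&4\dim N
\end{array}
\]
We check these using Lemma~\ref{three cases}.

If $M=k$, then $\sigma=v=0$. So $\bar\Phi$ is zero on a space of dimension $4$
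when $M'=k$, and has rank $2$ on a space of dimension $8$ when $M'=W$.

If $M=N$, or if $(M,M')=(B,k)$, then one off-diagonal entry of $\bar\Phi$
vanishes, and so $\bar\Phi^2=0$. Thus $\bar\Phi$ is a triangular differential
whose diagonal entries $\sigma$ are exact. It is therefore exact, and its kernel
is half of a space of dimension $2\dim(M\otimes M')$.

If $(M,M')=(B,W)$, then $\bar\Phi$ acts on pairs $(p,q)$ of elements of the
graded ring $k[\sigma,v,w]/(\sigma^2,v^2,w^2)$. It is injective in degree $0$. In
degree $1$, the solutions of $\sigma p+wq=0$ and of $vp+\sigma q=0$ are spanned
by
\[
 (\sigma,0),\ (0,w),\ (w,\sigma)\qquad\text{and by}\qquad
 (v,0),\ (0,\sigma),\ (\sigma,v)
\]
respectively, and these two spaces meet in $0$. The images of $(vw,0)$ and
$(0,vw)$ span the part of degree $3$, so the kernel has dimension $6-2=4$ in
degree $2$. It has dimension $2$ in degree $3$. Hence $\dim\ker\bar\Phi=6$, which
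completes the table.

All entries of the table equal $2\dim(M\otimes M')$, except that the entries for
$(k,k)$, $(k,W)$ and $(B,W)$ differ from this by $6$, $8$ and $-4$. Summing over
all summands gives the positive number
\[
 2\cdot4^{m+l}+6\cdot2^m2^l+(8\cdot2^m-4f_m)\,\frac{4^l-2^l}{2}=r_{m,l}.
 \qedhere
\]
\end{proof}

\begin{cor}\label{complex corollary}
We have $\rho_{\mathrm{cx}}(R)\le(\frac34+o(1))\,2^{c+1}$ as $c\to\infty$,
uniformly in $R$. If $c\ge14$, then $\rho_{\mathrm{cx}}(R)<2^{c+1}$.
\end{cor}

\begin{proof}
Take $m=l=\lfloor c/4\rfloor$. Since $f_m/4^m$ tends to $\frac14$, the ratio
$r_{m,l}/4^{m+l}$ tends to $2-\frac12=\frac32$. For the second statement take
$m=6$ and $l=1$, where
\[
 r_{6,1}=32768+768-944=32592<2^{15}.\qedhere
\]
\end{proof}

\section{The lower bound}\label{lower}

We complete the proof of Theorem~A by showing that $\rho(R)\ge2^c$. The strategy
of bounding the homology of a tensor square from both sides goes back to Walker
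\cite{Walker}. The construction $T$ below, the filtration used to study it and
the length estimate for it are VandeBogert's \cite[\S2]{V}. We include the short
proofs, because we need them for a class of modules that is closed under $T$.

\medskip

Let $(A,\fm)$ be a Noetherian local ring in which $2=0$. Tensor products and
duals of differential $A$-modules are then differential modules, with no signs
needed. We write $h(P)$ for the length of $H(P)$.

\begin{defn}
Let $(P,D)$ be a finite free differential $A$-module.
\begin{enumerate}
\item $P$ has \emph{width at most $r$} if it has a finite filtration by
differential submodules with free subquotients, each of which is either
contractible or isomorphic to $(A,0)$, the second case occurring at most $r$
times.
\item $P$ has \emph{order} $I$, for an ideal $I\subseteq\fm$, if there are
$b\in P$ and $\lambda\in P^*$ such that $\lambda(b)$ is a unit, $Db\in IP$ and
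$\lambda D\in IP^*$.
\end{enumerate}
\end{defn}

A module of rank $r$ with a free flag has width at most $r$. If $P$ has width at
most $r$, then so does $P^*$, and tensoring the filtration with any differential
module $X$ gives
\begin{equation}\label{tensor bound}
 h(P\otimes X)\le r\,h(X).
\end{equation}

\begin{lem}\label{order bound}
If $P$ has width at most $r$ and order $I$, then $\length(A/I)\le r\,h(P)$.
\end{lem}

\begin{proof}
Consider the map $A\to H(\End P)$ that sends $a$ to the class of
$a\cdot\mathrm{id}$. If $a$ lies in its kernel, then $a=Dg+gD$ for some $g$, and
\[
 a\lambda(b)=(\lambda D)(gb)+\lambda g(Db)\in I.
\]
So the kernel is contained in $I$, and $\length(A/I)\le h(P^*\otimes P)$. Now
apply \eqref{tensor bound}.
\end{proof}

Let $y$ be an indeterminate and put $A'=A[y]_{\fm A[y]}$. This is a flat local
$A$-algebra with maximal ideal $\fm A'$, in which $y$ is a unit. Let $\tau$ be
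the transposition of $P\otimes P$, and define
\[
 T(P)=\big(P\otimes P\otimes A',\ \ D\otimes1+1\otimes D+y(1+\tau)\big).
\]
The operators $D\otimes1+1\otimes D$ and $1+\tau$ commute and have square zero,
so $T(P)$ is a differential $A'$-module.

\begin{prop}\label{Tate}
Suppose that $P$ has width at most $r$ and order $I$, and that $h(P)$ is finite.
Then:
\begin{enumerate}
\item $T(P)$ has width at most $r$.
\item $h(T(P))\le r\,h(P)$.
\item $T(P)$ has order $I^2A'$.
\end{enumerate}
\end{prop}

\begin{proof}
For part (1), let $Q_i$ be the subquotients of the filtration of $P$. The tensor
product filtration of $P\otimes P$ is stable under $\tau$. Its subquotients in
$T(P)$ are direct sums of the modules $T(Q_i)$ and of modules $M\oplus M$, where
$M=Q_i\otimes Q_j\otimes A'$ with $i<j$ and $\tau$ exchanges the two summands.
The map $(a,b)\mapsto y^{-1}(b,0)$ contracts $M\oplus M$. If $Q_i=(A,0)$, then
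$T(Q_i)=(A',0)$. If $Q_i$ is contractible, then modulo $\fm$ the differential of
$T(Q_i)$ is exact at $y=0$, and hence for generic $y$. So $T(Q_i)$ is
contractible by the last statement of Lemma~\ref{acyclic}.

For part (2), put $S=A[y]_{(\fm,y)}$ and let $M$ now denote the homology of
$P\otimes P\otimes S$ with the same differential. Then $H(T(P))=M_{\fm S}$. The
exact sequence given by multiplication by $y$ embeds $M/yM$ in $H(P\otimes P)$,
which has length at most $r\,h(P)$ by \eqref{tensor bound}. In particular
$\dim M\le1$. The function
\[
 \chi(N)=\length(N/yN)-\length(0:_Ny)
\]
is defined and additive on the subquotients of $M$. It is non-negative on each
factor $S/\fq$ of a prime filtration of $M$. It equals $1$ on $S/\fm S$, and this
factor occurs exactly $\length M_{\fm S}$ times. Therefore
\[
 h(T(P))\le\chi(M)\le\length(M/yM)\le r\,h(P).
\]

For part (3), put $b'=b\otimes b+y^{-1}Db\otimes b$. The differential of $T(P)$
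sends $b'$ to
\[
 (Db\otimes b+b\otimes Db)+y^{-1}Db\otimes Db+(Db\otimes b+b\otimes Db)
 =y^{-1}Db\otimes Db,
\]
which lies in $I^2T(P)$. Since $T(P)^*=T(P^*)$, the same computation applies to
$\lambda'=\lambda\otimes\lambda+y^{-1}\lambda D\otimes\lambda$. Finally
$\lambda'(b')$ is congruent to $\lambda(b)^2$ modulo $\fm A'$, so it is a unit.
\end{proof}

\begin{thm}\label{lower bound}
If $R$ has residue characteristic $2$ and $c=\dim R/2R$, then $\rho(R)\ge2^c$.
\end{thm}

\begin{proof}
Take a punctual differential $R$-module of rank $r$ with a free flag, and let $P$
be its reduction to $A=R/2R$. By Corollary~\ref{fibres}, $h(P)$ is finite and
$P\otimes k$ is not acyclic. Choose a cycle of $P\otimes k$ that is not a
boundary, and a linear form that is $1$ on this cycle and vanishes on all
boundaries. Lifting them shows that $P$ has order $\fm$.

Apply the construction $T$ repeatedly, $e$ times, with a new indeterminate each
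time. By Proposition~\ref{Tate}, the result has width at most $r$, its homology
has length at most $r^eh(P)$, and its order is the extension of $\fm^{2^e}$. The
ring extensions involved preserve lengths, so Lemma~\ref{order bound} gives
\[
 \length\big(A/\fm^{2^e}\big)\le r^{e+1}h(P)\qquad\text{for all }e\ge0.
\]
By the Hilbert--Samuel theorem, the left-hand side is asymptotic to a positive
multiple of $2^{ec}$. Letting $e\to\infty$ gives $r\ge2^c$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{decomposition}}\label{appendix}

Recall that $k$ has characteristic $2$ and that $B=k[u,v]/(u^2,v^2)$. For a
$B$-module $M$, let $M^+$ be $M\otimes k[z]/(z^2)$, with $u$ and $v$ acting as
$u+z$ and $v+uz$. These are the formulas by which $\omega$ and $\gamma$ change
when $z=z_{m+1}$ is adjoined. Since $z$ annihilates $\theta_{2m+1}$ and
$\theta_{2m+2}$, we obtain
\begin{equation}\label{step}
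 \Lambda_{m+1}\cong\Lambda_m^+\oplus\Lambda_m\oplus\Lambda_m.
\end{equation}
Let $Z_j=k[z_1,\dots,z_j]/(z_1^2,\dots,z_j^2)$, with $u$ and $v$ acting as the
first two elementary symmetric functions. Then $Z_0=k$ and $Z_j^+=Z_{j+1}$. We
need two more isomorphisms.

\medskip

First, $B^+\cong B^2$. Indeed, $u+z$, $v+uz$ and $z$ have square zero and
generate the algebra $k[u,v,z]/(u^2,v^2,z^2)$. They are therefore the images of
$u$, $v$ and $z$ under an automorphism.

Secondly, $Z_3\cong B\oplus Z_1^2$. Here $uv\cdot1=z_1z_2z_3\ne0$, so $1$
generates a copy of $B$. The elements $a=z_1+z_2$ and $a'=z_2+z_3$ are
annihilated by $v$, and
\[
 ua=z_1z_3+z_2z_3,\qquad ua'=z_1z_2+z_1z_3,
\]
so each of them generates a copy of $Z_1$. The elements $u\cdot1,a,a'$ form a
basis in degree $1$, and $v\cdot1,ua,ua'$ form a basis in degree $2$. Hence $Z_3$
is the direct sum of these three submodules.

\medskip

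By \eqref{step} and induction on $m$, it follows that
\[
 \Lambda_m\cong B^{f}\oplus Z_0^{t_0}\oplus Z_1^{t_1}\oplus Z_2^{t_2}
\]
for some multiplicities $f,t_0,t_1,t_2$. The triple $(t_0,t_1,t_2)$ is $(1,0,0)$
for $m=0$, and the passage from $m$ to $m+1$ replaces it by
\[
 (2t_0,\ \ t_0+2t_1+2t_2,\ \ t_1+2t_2).
\]
Thus $t_0=2^m$. Put $p_m=t_0+2t_2$ and $q_m=t_1$. Then $p_{m+1}=2p_m+2q_m$ and
$q_{m+1}=p_m+2q_m$, so that $p_m\pm q_m\sqrt2=(2\pm\sqrt2)^m$. In particular
$2p_m+2q_m=p_{m+1}=b_m$. Counting dimensions gives
\[
 4^m=4f+t_0+2t_1+4t_2=4f+b_m-2^m,
\]
and so $f=f_m$.

Finally take $N=Z_1^{t_1}\oplus Z_2^{t_2}$. On both $Z_1$ and $Z_2$ the kernel of
$u$ equals its image. On $Z_1$ we have $v=0$, and on $Z_2$ we have $v=uz_1$.
Hence $N$ has the stated properties. \qed

\end{document}
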